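\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\setlist[itemize]{label=$\succ$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\ev}{\mathsf{ev}}
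\newcommand{\app}{\mathsf{app}}
\newcommand{\Htp}{\mathsf{Htp}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof that display map 2-categories\\ model axiomatic type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In axiomatic type theory the computation rules hold only up to identity types. Spadetto proved that display map 2-categories with suitable two-dimensional structure are models of this theory, so that its interpretation in them is well defined and sound. We give a shorter proof, for the same type formers and on the same underlying category. Re-indexing is a 2-functor that preserves the given structure, so it preserves every cell that this structure determines uniquely. We specify all auxiliary cells in this way, which removes the rule-by-rule verification of stability under substitution. The remaining work rests on one fact: precomposition with an equivalence is fully faithful. This gives the eliminators of identity types and dependent sums together, and it gives a single equation from which both axioms of function extensionality follow.
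\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

This paper concerns the passage from two-dimensional categorical structure to models of dependent type theory without computation rules. Its purpose is to simplify the proof of the main theorem of \cite{S}.

\subsection{The problem of stability under substitution}

A model of a dependent type theory chooses an interpretation for each instance of each rule, and these choices must commute strictly with substitution. It is convenient to obtain them from universal properties. One-dimensional properties describe extensional type formers. Garner \cite{Garner} used two-dimensional ones to describe intensional type formers, and Spadetto \cite{S} weakened Garner's conditions to reach theories with no computation rules.

Such weak properties do not determine the terms that they provide. A proof that they yield a model therefore has two tasks: to build the terms, and to show that they are stable under substitution. In \cite{S} both tasks are organised by type former. We treat stability once for all of them, and then need only three short lemmas to build the terms.

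\subsection{Axiomatic type theory}

\emph{Axiomatic type theory} (ATT) is obtained from Martin-L\"of type theory by replacing each computation rule $t\equiv t'$ with a \emph{computation axiom}, a new term of the identity type $t=t'$. For example, the eliminator $\JJ$ of identity types comes with a term
\[
\HH(c,x):\JJ(c,x,x,\refl(x))=c(x).
\]
We consider $=$-, $\Sigma$-, $\Pi$-, $0$-, $1$-, $2$- and $\N$-types and function extensionality, with the rules of \cite[Figures 1--4]{S}. Definition~\ref{def:model} transcribes these rules. Judgemental equality is subject only to the structural rules.

\subsection{Related work}

The theorem and the definitions below are those of \cite{S}. We keep two of its ideas, both of which go back to \cite{Garner} in the intensional case. One is to read terms of identity types as 2-cells. The other is to obtain an eliminator by transporting an approximate section along an isofibration.

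Van den Berg and Moerdijk \cite{BM} showed that, in a path category, weak equivalences lift against fibrations with one triangle commuting up to fibrewise homotopy. Van den Berg \cite{vdB} related path categories to axiomatic $=$-types. Otten and Spadetto \cite{OS} showed that for $=$-, $1$- and $\Sigma$-types it suffices that the constructor be an equivalence. Lemma~\ref{lem:elim} is a strictly stable, two-dimensional form of this lifting property. In path categories the resulting structure is only weakly stable, and strict models are obtained by a splitting construction \cite{LW,Bocquet} that changes the types. We need no such construction.

It is well known that stability can be treated as naturality, for instance by working in presheaves \cite{Awodey,Bocquet}. Corollary~\ref{cor:stable} is an elementary version of that idea. Lemma~\ref{lem:happly} adapts the familiar fact that a family of maps out of an identity type is determined by its values at reflexivity \cite{HoTT}. The interpretation of the syntax in a model is due to Streicher \cite{Streicher} and Hofmann \cite{Hofmann}.

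\subsection{Contributions}

We prove that a display map 2-category endowed with the type formers above is a model of ATT, and hence interprets ATT soundly (Theorem~\ref{thm:main}). This is \cite[Theorem 4.11]{S} together with its soundness consequence. No result of \cite{S} is used. The proof is simpler in three places.
\begin{itemize}
\item \emph{Stability.} Each auxiliary cell is the unique solution of an equation, so Corollary~\ref{cor:stable} applies to every construction. This replaces Propositions 4.3, 4.5, 4.8 and 4.10 and Appendices A and B of \cite{S}.
\item \emph{Elimination.} Lemma~\ref{lem:elim} covers $=$-types and $\Sigma$-types together. The 2-cell along which we transport is defined by the equation that the computation axiom requires. We need no calculation with the contraction of an identity type, and no preliminary passage to adjoint equivalences.
\item \emph{Function extensionality.} Both axioms follow at once from the equation in Lemma~\ref{lem:happly}. This replaces the second path induction in \cite[Theorem 4.7]{S} and the two calculations that follow it.
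\end{itemize}

\subsection{Outline}

Section~\ref{sec:basics} sets up re-indexing and proves the stability principle. Section~\ref{sec:syntactic} defines models of ATT and recalls why they are sound. Section~\ref{sec:categorical} states the two-dimensional hypotheses and proves the theorem. Section~\ref{sec:conclusion} concludes.

\section{Basics of display maps and re-indexing}\label{sec:basics}

All 2-categories, 2-functors, slices and 2-pullbacks are strict, and all 2-cells are invertible. A \emph{cell} is a 1-cell or a 2-cell. Juxtaposition denotes composition and whiskering, and a dot denotes vertical composition. A 2-cell is \emph{over} $\Gamma$ if whiskering it with the projection to $\Gamma$ gives an identity.

\begin{definition}\label{def:display}
Let $\C$ be a $(2,1)$-category with a chosen 2-terminal object $\epsilon$. A \emph{split class of display maps} is a class $\D$ of 1-cells $P_A:\Gamma.A\to\Gamma$, where $A$ is called a \emph{type over} $\Gamma$, with the following structure. For each $f:\Delta\to\Gamma$ there are a chosen type $A[f]$ over $\Delta$ and a chosen 1-cell $f.A:\Delta.A[f]\to\Gamma.A$ that exhibit $P_{A[f]}$ as a 2-pullback of $P_A$ along $f$. These satisfy
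\[
A[1]=A,\qquad 1.A=1,\qquad A[fg]=A[f][g],\qquad (fg).A=(f.A)(g.A[f]).
\]
If all 2-cells are identities, $(\C,\D)$ is a \emph{display map category}. In general, discarding the 2-cells gives the \emph{underlying} display map category.
\end{definition}

Let $\Tm(A)=(\C/\Gamma)(1_\Gamma,P_A)$ be the groupoid of sections of $P_A$. Its objects are the \emph{terms} of $A$. By the 2-pullback property, composition with $f.A$ is an isomorphism
\begin{equation}\label{eq:tm}
\Tm(A[f])\;\cong\;(\C/\Gamma)(f,P_A).
\end{equation}
For $a$ in $\Tm(A)$, an object or an arrow, $a[f]$ is defined to correspond to $af$. By splitness, re-indexing the left side of \eqref{eq:tm} along any $g$ corresponds to precomposing the right side with $g$. The \emph{variable} $\delta_A\in\Tm(A[P_A])$ corresponds to $1_{\Gamma.A}$, so $\delta_A[a]=a$ for every term $a$. For terms $a,b$ of $A$, we write $a;b:\Gamma\to\Gamma.A.A[P_A]$ for the 1-cell into this pullback with components $a$ and $b$.

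\subsection{Re-indexing as a 2-functor}

A \emph{telescope} over $\Gamma$ is a list of $n\geq0$ successive extensions $X=\Gamma.A_1.\cdots.A_n$. It has a projection $P_X:X\to\Gamma$. Telescopes, with the cells over $\Gamma$ between them, form a 2-category $\T_\Gamma$.

Given $f:\Delta\to\Gamma$, define a telescope $f^*X$ over $\Delta$ and a 1-cell $f_X:f^*X\to X$ by
\[
f^*\Gamma=\Delta,\qquad f_\Gamma=f,\qquad f^*(X.C)=(f^*X).C[f_X],\qquad f_{X.C}=f_X.C.
\]
We put $f^*C=C[f_X]$ for a type $C$ over $X$. By pasting, $f^*X$ is a 2-pullback of $X$ along $f$. So each cell $u$ of $\T_\Gamma$ from $X$ to $Y$ determines a unique cell $f^*u$ of $\T_\Delta$ with
\begin{equation}\label{eq:star}
f_Y\,(f^*u)=u\,f_X.
\end{equation}

\begin{lemma}\label{lem:functor}
The assignment $f^*:\T_\Gamma\to\T_\Delta$ is a 2-functor. Let $C$ be a type over a telescope $Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
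\item We have $f^*P_C=P_{f^*C}$. On telescopes and cells over $Y$, the 2-functor $f^*$ agrees with $(f_Y)^*$. In particular, it acts on $\Tm(C)$ as $(-)[f_Y]$.
\item For a 1-cell $u:X\to Y$ of $\T_\Gamma$, we have $f^*(C[u])=(f^*C)[f^*u]$ and $f^*(u.C)=(f^*u).(f^*C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Functoriality follows from uniqueness in \eqref{eq:star}. So does $f^*P_C=P_{f^*C}$, since the chosen pullback square commutes. Hence $f^*$ sends cells over $Y$ to cells over $f^*Y$. For these, \eqref{eq:star} is also the equation defining $(f_Y)^*$, which proves (a). For (b), apply splitness to \eqref{eq:star}. This gives $C[u][f_X]=C[f_Y][f^*u]$ and
\[
f_{Y.C}\,\bigl((f^*u).(f^*C)\bigr)=(u.C)\,f_{X.C[u]},
\]
and the latter is the equation defining $f^*(u.C)$.
\end{proof}

Consider an operation, defined for every $\Gamma$, whose inputs and outputs are cells of $\T_\Gamma$ and types over its objects. Its admissible inputs are assumed closed under re-indexing. We call it \emph{stable} if it commutes with every $f^*$.

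\begin{cor}[Stability principle]\label{cor:stable}
Identities, composition and inversion of cells, the projections $P_C$, and the operations $C[u]$ and $u.C$ are stable. Moreover, an operation is stable in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it is a composite of stable operations;
\item it is a stable operation applied with a telescope over $\Gamma$ in place of $\Gamma$;
\item its output is the unique solution of equations between stable expressions in the inputs and the unknown.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion and (ii) are Lemma~\ref{lem:functor}, and (i) is immediate. In (iii), $f^*$ sends the solution for given inputs to a solution for the re-indexed inputs, and there is only one.
\end{proof}

Prescribing the source or target of a cell counts as an equation. For example, both directions of \eqref{eq:tm} are stable, and so are $a[u]$, $\delta_A$ and $a;b$. Thus $f^*$ preserves the typing of all the data in the next section.

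\section{Syntactic formulation of the semantics}\label{sec:syntactic}

Suppose that we have a stable choice of a type $\Id_A$ over $\Gamma.A.A[P_A]$ for each type $A$ over $\Gamma$. Write
\[
I_A=\Gamma.A.A[P_A].\Id_A,\qquad \Id_A(a,b)=\Id_A[a;b],
\]
and let $\src,\tgt:I_A\to\Gamma.A$ be the two projections. By \eqref{eq:tm}, a term $p$ of $\Id_A(a,b)$ corresponds to a section $\bar p:\Gamma\to I_A$ with $\src\bar p=a$ and $\tgt\bar p=b$.

An \emph{eliminator} for a finite family of 1-cells $i_k:X_k\to Y$ of $\T_\Gamma$ is the following operation. It takes a type $C$ over $Y$ and terms $c_k$ of $C[i_k]$. It returns a term $e$ of $C$ and, for each $k$, a term of $\Id_{C[i_k]}(e[i_k],c_k)$. This expresses an elimination rule together with its computation axioms.

\begin{definition}[Models of ATT]\label{def:model}
A \emph{model of ATT} is a display map category with stable choices of the following data, for all types $A$ over $\Gamma$ and $B$ over $\Gamma.A$.
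\begin{itemize}
\item \emph{$=$-types.} A type $\Id_A$ as above, a 1-cell $\rr_A:\Gamma.A\to I_A$ with $\src\rr_A=\tgt\rr_A=1$, and an eliminator $c\mapsto(\JJ_c,\HH_c)$ for $\rr_A$. We write $\refl(a)$ for the term of $\Id_A(a,a)$ that corresponds to $\rr_Aa$.

\item \emph{$\Sigma$-types.} A type $\Sigma_A^B$ over $\Gamma$, a 1-cell $\pair:\Gamma.A.B\to\Gamma.\Sigma_A^B$ over $\Gamma$, and an eliminator for $\pair$.

\item \emph{$\Pi$-types.} A type $\Pi=\Pi_A^B$ over $\Gamma$ and a term $\ev$ of $B[P_\Pi.A]$. For a term $z$ of $\Pi$, we write $\ev(z)$ for the term $\ev[z.A[P_\Pi]]$ of $B$. For each term $v$ of $B$, we require a term $\lambda v$ of $\Pi$ and a term of $\Id_B(\ev(\lambda v),v)$.

\item \emph{Function extensionality.} For terms $z,z'$ of $\Pi$, put $\Htp(z,z')=\Pi_A^{\Id_B(\ev(z),\ev(z'))}$. By \eqref{eq:tm}, $\src$ and $\tgt$ are terms of $\Pi[P_{I_\Pi}]$, so there is a type $\Htp(\src,\tgt)$ over $I_\Pi$. Its re-indexing along $\rr_\Pi$ is $\Htp(\delta_\Pi,\delta_\Pi)$. Since $\ev(\delta_\Pi)=\ev$, the latter has the term $c_0=\lambda(\refl(\ev))$. Define
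\[
\happly(p)=\JJ_{c_0}[\bar p]\in\Tm(\Htp(z,z'))\qquad\text{for }p\in\Tm(\Id_\Pi(z,z')).
\]
For each such $p$ and each term $q$ of $\Htp(z,z')$, we require a term $\funext(q)$ of $\Id_\Pi(z,z')$ and terms of
\[
\Id\bigl(\happly(\funext(q)),\,q\bigr)\qquad\text{and}\qquad\Id\bigl(p,\,\funext(\happly(p))\bigr).
\]

\item \emph{$0$-, $1$- and $2$-types.} For $n=0,1,2$, a type $n$ over $\Gamma$, terms $i_1,\dots,i_n$ of it, and an eliminator for this family of sections.

\item \emph{$\N$-types.} A type $\N$ over $\Gamma$, a term $\zero$ of $\N$, and a 1-cell $\suc:\Gamma.\N\to\Gamma.\N$ over $\Gamma$. For each type $C$ over $\Gamma.\N$ and terms $c$ of $C[\zero]$ and $d$ of $C[\suc\,P_C]$, we require a term $e$ of $C$ and terms of $\Id(e[\zero],c)$ and $\Id(e[\suc],d[e])$.
\end{itemize}
\end{definition}

These are the definitions of \cite[Section 3]{S}, with the introduction terms for $=$, $\Sigma$ and the successor replaced by the corresponding 1-cells under \eqref{eq:tm}. By Lemma~\ref{lem:functor}(a), stability in our sense unfolds to the stability conditions listed there. For $\JJ$, for instance, it reads $\JJ_c[f_{I_A}]=\JJ_{c[f.A]}$.

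\subsection{Interpreting the syntax}

The next result is standard \cite{Streicher,Hofmann} and involves no 2-cells. We recall the argument in a form that applies to ATT.

\begin{proposition}[Soundness]\label{prop:sound}
In a model of \textup{ATT}, every derivable context is interpreted by an object, every derivable type by a type over that object, and every derivable term by a term of the corresponding type. Judgementally equal contexts, types and terms have equal interpretations.
\end{proposition}

\begin{proof}
As usual, the syntax is fully annotated: the arguments of a constructor are the premises of its rule. If the conclusion has extra variables, the constructor takes term arguments for them. The model gives a stable operation for each constructor, where extra term arguments are handled by re-indexing along the section that they define.

An \emph{environment} $\rho$ over $\Delta$ assigns terms of types over $\Delta$ to finitely many variables. Define a partial value $\sem E\rho$ by recursion on raw expressions $E$. A variable $x$ has value $\rho(x)$. For a constructor, evaluate the arguments in order. An argument that binds variables is evaluated over the telescope $X$ prescribed by the operation and the earlier values, in the environment $\rho[P_X]$ extended by the variables of $X$. If all values exist and have the prescribed types, apply the operation. The value depends only on the free variables of $E$, and inductions on $E$ give:
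\begin{enumerate}[label=(\alph*)]
\item if $\sem E\rho$ exists, then $\sem E(\rho[f])=(\sem E\rho)[f]$;
\item if $\sem a\rho$ exists, then $\sem{E[a/x]}\rho=\sem E(\rho,x\mapsto\sem a\rho)$, each side existing when the other does.
\end{enumerate}
The constructor step of (a) is stability, and that of (b) uses (a) for $P_X$.

Say that $\rho$ \emph{fits} a context if $\rho(x)$ is a term of $\sem A\rho$ for each declaration $x:A$ in it. By induction on derivations, in every fitting environment, derivable types have values, derivable terms have values of the right types, and equal expressions have equal values. For a logical rule, (a) and (b) show that the extended environments fit the premises, and that the types in the rule evaluate to those prescribed by the operation. The substitution rules follow from (b). The remaining structural rules, including those for equality, are immediate. Finally, interpret a context by successive extensions of $\epsilon$, and evaluate judgements in the environment of its variables.
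\end{proof}

\section{Categorical formulation of the semantics}\label{sec:categorical}

We now state the hypotheses of \cite[Section 4]{S} and construct the data of Definition~\ref{def:model} from them.

\begin{definition}\label{def:2cat}
A \emph{display map 2-category} is a pair $(\C,\D)$ as in Definition~\ref{def:display} whose display maps are cloven isofibrations. That is, for each $g:Z\to Y.C$ and each 2-cell $\pi:h\Rightarrow P_Cg$, there is a chosen 2-cell $\tau_g^\pi$ with target $g$ and $P_C\tau_g^\pi=\pi$. These \emph{lifts} satisfy two conditions.
\begin{itemize}
\item For every 1-cell $k$ into $Z$, we have $\tau_g^\pi k=\tau_{gk}^{\pi k}$.
\item Let $Y.C$ be a telescope over $\Gamma$ and let $f:\Delta\to\Gamma$. For every $g:Z\to f^*(Y.C)$ and every $\pi:h\Rightarrow P_{f^*C}\,g$ over $\Delta$, we have $f_{Y.C}\,\tau_g^\pi=\tau_{f_{Y.C}\,g}^{f_Y\pi}$.
\end{itemize}
\end{definition}

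The last axiom of \cite[Definition 4.1]{S} is our second condition combined with a precomposition, so the two definitions agree by the first condition.

\emph{Lifting is a stable operation.} Indeed, for $g:Z\to Y.C$ and $\pi$ in $\T_\Gamma$, the two conditions and \eqref{eq:star} give
\[
f_{Y.C}\,\tau_{f^*g}^{f^*\pi}=\tau_{gf_Z}^{\pi f_Z}=\tau_g^\pi f_Z .
\]
The lift $\tau_{f^*g}^{f^*\pi}$ is over $\Delta$ because $f^*\pi$ is. Hence it equals $f^*\tau_g^\pi$.

From now on $(\C,\D)$ is a display map 2-category. Each hypothesis below supplies further stable operations. Every operation that we define is a composite of earlier ones, possibly applied over a telescope, or is the unique solution of stated equations. It is therefore stable by Corollary~\ref{cor:stable}.

\subsection{Axiomatic $=$-types}

\begin{definition}\label{def:id}
We say that $(\C,\D)$ is \emph{endowed with axiomatic $=$-types} if there is a stable choice of types $\Id_A$ and of 2-cells $\alpha_A:\src\Rightarrow\tgt:I_A\to\Gamma.A$ over $\Gamma$ that are \emph{arrow objects}. This means that, for every $h:\Delta\to\Gamma$, the functor
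\begin{equation}\label{eq:arrow}
(\C/\Gamma)(h,P_{I_A})\longrightarrow(\C/\Gamma)(h,P_A)^{\to},\qquad u\mapsto\alpha_Au,\quad\theta\mapsto(\src\theta,\tgt\theta),
\end{equation}
is an isomorphism.
\end{definition}

We assume this structure for the rest of the section.

\begin{lemma}\label{lem:paths}
For terms $a,b$ of $A$, the groupoid $\Tm(\Id_A(a,b))$ is discrete. The map $p\mapsto|p|:=\alpha_A\bar p$ is a bijection from its objects to the arrows $a\to b$ of $\Tm(A)$. This map and its inverse $\pi\mapsto\{\pi\}$ are stable.
\end{lemma}

\begin{proof}
By \eqref{eq:tm}, this groupoid consists of the sections $u$ of $P_{I_A}$ with $(\src u,\tgt u)=(a,b)$ and the 2-cells $\theta$ with $(\src\theta,\tgt\theta)=(1_a,1_b)$. Under \eqref{eq:arrow} for $h=1_\Gamma$, these become the arrows $a\to b$ and the commutative squares with components $1_a$ and $1_b$. Such squares are identities. For stability, $|p|$ is a composite of stable operations, and $\{\pi\}$ is the unique solution of $|p|=\pi$.
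\end{proof}

\begin{lemma}\label{lem:elim}
Let $i:X\to Y$ be an equivalence in $\T_\Gamma$, and let $j:Y\to X$ and $\beta:ji\Rightarrow1_X$ be cells of $\T_\Gamma$. Then $i$ has an eliminator, which depends stably on $(i,j,\beta)$.
\end{lemma}

\begin{proof}
Precomposition with $i$ is an equivalence on the hom-groupoids of $\T_\Gamma$, hence fully faithful. So there is exactly one 2-cell $\eta:1_Y\Rightarrow ij$ over $\Gamma$ with
\[
\eta i=(i\beta)^{-1}.
\]
Let $C$ be a type over $Y$. By \eqref{eq:tm}, regard a term $c$ of $C[i]$ as a 1-cell $X\to Y.C$ with $P_Cc=i$. Since $P_Ccj=ij$, we may take the lift $\tau=\tau_{cj}^\eta:e\Rightarrow cj$. From $P_C\tau=\eta$ we get $P_Ce=1_Y$, so $e$ is a term of $C$. The 2-cell
\[
(c\beta)\cdot(\tau i):ei\Rightarrow c
\]
is sent by $P_C$ to $(i\beta)\cdot(\eta i)=1_i$. By \eqref{eq:tm} it is an arrow $e[i]\to c$ of $\Tm(C[i])$, and $\{-\}$ turns it into a term of $\Id_{C[i]}(e[i],c)$.

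Each 2-functor $f^*$ preserves equivalences, so $\eta$ is stable by Corollary~\ref{cor:stable}(iii). Everything else is a composite of stable operations.
\end{proof}

\step{Intro Rule.} By \eqref{eq:arrow}, there is a unique $\rr_A:\Gamma.A\to I_A$ over $\Gamma$ such that $\alpha_A\rr_A$ is the identity 2-cell of $1_{\Gamma.A}$. Then $\src\rr_A=\tgt\rr_A=1$, and $|\refl(a)|=\alpha_A\rr_Aa=1_a$.

\step{Elim Rule and Comp Axiom.} The pair $(\alpha_A,1_\tgt)$ is a commutative square from $\alpha_A$ to $1_\tgt=\alpha_A\rr_A\tgt$. By \eqref{eq:arrow} it gives a 2-cell $1\Rightarrow\rr_A\tgt$ over $\Gamma$. Since also $\tgt\rr_A=1$, the 1-cell $\rr_A$ is an equivalence in $\T_\Gamma$. Apply Lemma~\ref{lem:elim} to $(\rr_A,\tgt,1)$.

\subsection{Axiomatic $\Sigma$-types}

\begin{definition}\label{def:sigma}
We say that $(\C,\D)$ is \emph{endowed with axiomatic $\Sigma$-types} if there is a stable choice of types $\Sigma_A^B$ over $\Gamma$ and of cells
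\[
\pair:\Gamma.A.B\rightleftarrows\Gamma.\Sigma_A^B:\proj,\qquad\beta:\proj\,\pair\Rightarrow1,\qquad1\Rightarrow\pair\,\proj
\]
in $\T_\Gamma$.
\end{definition}

\noindent\textbf{Elim Rule and Comp Axiom.} Apply Lemma~\ref{lem:elim} to $(\pair,\proj,\beta)$.

\subsection{Axiomatic $\Pi$-types and function extensionality}

\begin{definition}\label{def:pi}
We say that $(\C,\D)$ is \emph{endowed with axiomatic $\Pi$-types and function extensionality} if there is a stable choice of types $\Pi=\Pi_A^B$ over $\Gamma$, of functors
\[
\lambda:\Tm(B)\rightleftarrows\Tm(\Pi):\app,
\]
and of natural isomorphisms $\beta:\app\,\lambda\cong1$ and $1\cong\lambda\,\app$. Stability of the functors applies to arrows as well as to objects.
\end{definition}

In \cite[Definition 4.6]{S} this is phrased as a family of equivalences $(\C/\Gamma.A)(f.A,P_B)\simeq(\C/\Gamma)(f,P_\Pi)$ that commutes with precomposition and with the isomorphisms \eqref{eq:tm}. Taking $f=1_\Gamma$ gives our data. They are stable because re-indexing is precomposition followed by \eqref{eq:tm}.

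\step{Rules for $\Pi$-types.} Abstraction is $\lambda$. Put $\ev=\app\,\delta_\Pi$. Stability of $\app$ along a term $z:\Gamma\to\Gamma.\Pi$ gives $\ev(z)=\app(\delta_\Pi[z])=\app\,z$. So $\{\beta_v\}$ is a term of $\Id_B(\ev(\lambda v),v)$, as required.

\step{Rules for function extensionality.} Let $q$ be a term of $\Htp(z,z')$. Then $|\app\,q|$ is an arrow $\app\,z\to\app\,z'$ of $\Tm(B)$. As $\app$ is fully faithful, there is a unique arrow $Fq:z\to z'$ with
\[
\app(Fq)=|\app\,q|.
\]
Thus $F$ is stable. It is the composite of the equivalence
\[
\app:\Tm(\Htp(z,z'))\to\Tm(\Id_B(\app\,z,\app\,z')),
\]
whose target is discrete by Lemma~\ref{lem:paths}, with two bijections. Consequently:
\begin{equation}\label{eq:F}
\text{there is an arrow $q\to q'$ if and only if $Fq=Fq'$, and it is then unique.}
\end{equation}

\begin{lemma}\label{lem:happly}
For every term $p$ of $\Id_\Pi(z,z')$, we have $F(\happly(p))=|p|$.
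\end{lemma}

\begin{proof}
Apply $F$ over $I_\Pi$ to the term $\JJ_{c_0}$ of $\Htp(\src,\tgt)$. By \eqref{eq:tm}, the result is a 2-cell $\kappa:\src\Rightarrow\tgt$ over $\Gamma$. By stability of $F$, for every 1-cell $u$ into $I_\Pi$, the 2-cell $\kappa u$ corresponds to $F(\JJ_{c_0}[u])$.

Take $u=\rr_\Pi$. There is an arrow $|\HH_{c_0}|:\JJ_{c_0}[\rr_\Pi]\to c_0$, so $F(\JJ_{c_0}[\rr_\Pi])=Fc_0$ by \eqref{eq:F}. Next, $\beta$ gives an arrow $\app\,c_0\to\refl(\ev)$ in a discrete groupoid. So $|\app\,c_0|=|\refl(\ev)|=1$, and hence $Fc_0=1$. Therefore
\[
\kappa\,\rr_\Pi=1=\alpha_\Pi\,\rr_\Pi .
\]
Precomposition with the equivalence $\rr_\Pi$ is faithful, so $\kappa=\alpha_\Pi$. Taking $u=\bar p$ now gives $F(\happly(p))=\alpha_\Pi\bar p=|p|$.
\end{proof}

Define $\funext(q)=\{Fq\}$. By Lemma~\ref{lem:happly},
\[
\funext(\happly(p))=\{|p|\}=p\qquad\text{and}\qquad F(\happly(\funext(q)))=|\{Fq\}|=Fq .
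\]
By the first equation, $\refl(p)$ is a term of $\Id(p,\funext(\happly(p)))$. By the second and \eqref{eq:F}, there is a unique arrow $\happly(\funext(q))\to q$. Applying $\{-\}$ to it gives the other axiom.

\subsection{Axiomatic $0$-, $1$-, $2$- and $\N$-types}

\begin{definition}\label{def:ind}
We say that $(\C,\D)$ is \emph{endowed with axiomatic $0$-, $1$-, $2$- and $\N$-types} if there are stable choices of these types and of their constructors $i_k$, $\zero$, $\suc$ as in Definition~\ref{def:model}, with the following further structure. For every type $C$ over $\Gamma.n$, where $n=0,1,2$, or over $\Gamma.\N$, the respective functor
\begin{align*}
\Tm(C)&\to\textstyle\prod_{k=1}^n\Tm(C[i_k]),& e&\mapsto(e[i_k])_k,\\
\Tm(C)&\to\Tm(C[\zero])\times\Tm(C[\suc\,P_C]),& e&\mapsto(e[\zero],e[\suc\,P_C])
\end{align*}
has a stably chosen pseudo-inverse, with stably chosen natural isomorphisms.
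\end{definition}

Up to \eqref{eq:tm}, this is the unfolded form of \cite[Definition 4.9]{S}.

\step{Elim Rules and Comp Axioms.} For $n=0,1,2$, the pseudo-inverse sends $(c_k)_k$ to a term $e$ of $C$ with arrows $e[i_k]\to c_k$. Apply $\{-\}$ to these arrows. For $\N$, it sends $(c,d)$ to a term $e$ with arrows $e[\zero]\to c$ and $e[\suc\,P_C]\to d$. Re-index the second along $e$ and use $P_Ce=1$. We obtain, stably in $(C,c,d)$,
\begin{equation}\label{eq:nat}
\text{a term $e$ of $C$ with arrows $e[\zero]\to c$ and $e[\suc]\to d[e]$.}
\end{equation}
Again apply $\{-\}$.

\medskip
All the data of Definition~\ref{def:model} have now been constructed, and they are stable by Corollary~\ref{cor:stable}. They consist of types and 1-cells, so they belong to the underlying display map category. Together with Proposition~\ref{prop:sound}, this proves the following.

\begin{theorem}\label{thm:main}
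Let $(\C,\D)$ be a display map 2-category endowed with axiomatic $=$-, $\Sigma$-, $\Pi$-, $0$-, $1$-, $2$- and $\N$-types and function extensionality. Then its underlying display map category is a model of \textup{ATT}. In particular, the interpretation of \textup{ATT} in $(\C,\D)$ is well defined and sound.
\end{theorem}

\subsection{The role of the hypotheses}

The construction for each type former uses only its own hypothesis and the $=$-types. The theorem therefore also holds for each fragment of ATT obtained by omitting some of the other type formers.

The lifts are used only in Lemma~\ref{lem:elim}. Suppose that they are \emph{normal}, meaning that lifts of identities are identities, and that $\beta$ is an identity. Then $\tau i=\tau_c^{\eta i}=1_c$, so $e[i]=c$ and the computation rule holds judgementally, as in \cite{Garner}. Without normality we get only the axiom. For $=$-types, uniqueness of $\eta$ shows that it is the contraction $\varphi_A$ of \cite{S}, so our $\JJ$ and $\HH$ are the ones constructed there.

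\begin{remark}
The condition on $\N$ in Definition~\ref{def:ind}, which we have kept as it is stated in \cite{S}, is very restrictive. Given terms $a,b$ of $A$, take $C=A[P_\N]$, $c=a$ and $d=\delta_C$. Re-indexing the arrow $e[\suc\,P_C]\to\delta_C$ along $a[P_\N]$ and along $b[P_\N]$, and then along $\zero$, gives $a\cong e[\suc\,\zero]\cong b$. Thus any two terms of a type are isomorphic. Our proof makes no use of this collapse. Theorem~\ref{thm:main} holds with the same proof if the condition on $\N$ is weakened to \eqref{eq:nat}, in which the successor case may depend on the recursive value.
\end{remark}

\section{Conclusion and future work}\label{sec:conclusion}

We have derived the rules of ATT from the stability principle and Lemmas~\ref{lem:paths}, \ref{lem:elim} and \ref{lem:happly}. The completeness theorem and the weakened groupoid model of \cite{S} are separate results, which we have not revisited.

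The argument relies on having only two dimensions. This is what makes the 2-cell $\eta$ unique and the groupoids of identity proofs discrete. In the three-dimensional semantics suggested in \cite{S}, we would expect the corresponding cells to be unique only up to a higher cell. It would be useful to know which stable choices must then be added to the hypotheses for the same proof to apply.

\end{document}
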